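# A short proof that the spectral sequences of a smash product are multiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negron constructed two multiplicative spectral sequences converging to the Hochschild cohomology ring of a smash product $A\#\Gamma$. The known proofs build a special bimodule resolution of $A\#\Gamma$ and compute the cup product on it. We show that neither step is needed. The unit class lifts uniquely to a class with coefficients in the ordinary bar resolution. Evaluating cochains on this lift gives the comparison map, and uniqueness of the lift forces the map to be multiplicative. Dimension shifting shows that it is bijective. The antipode need not be bijective.

## 1. Introduction

Let $k$ be a field, $\Gamma$ a Hopf algebra with antipode $S$, and $A$ a left $\Gamma$-module algebra. Put $R=A\#\Gamma$. As in the body of [N], $\operatorname{Ext}_\Gamma$ is taken in right modules. We prove the following theorem, which is due to Negron when $S$ is bijective [N, Theorem 1.1].

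**Theorem 1.** *For every algebra map $R\to B$ there are multiplicative spectral sequences*

$$E_2=\operatorname{Ext}_\Gamma\big(k,\mathrm{HH}(A,B)\big)\ \Rightarrow\ \mathrm{HH}(R,B),$$

$${}'E_1=\operatorname{Ext}_\Gamma\big(k,\operatorname{RHom}_{A^e}(A,B)\big)\ \Rightarrow\ \mathrm{HH}(R,B),$$

*which converge to $\mathrm{HH}(R,B)$ as an algebra under the cup product.*

This means that each page has a bigraded product, each differential is a derivation, and each product induces the next. The displayed pages carry their usual products, and the limit page is the associated graded algebra of a filtration of $\mathrm{HH}(R,B)$. In the second sequence, $\operatorname{Ext}_\Gamma$ is applied degreewise to the model $\operatorname{Hom}_{A^e}(K,B)$ of $\operatorname{RHom}_{A^e}(A,B)$. Here $K$ may be any equivariant resolution as in §2.2, for example the bar resolution.

### Previous work

Without products, the first spectral sequence is due to Ştefan [S], for flat Hopf–Galois extensions. Guichardet [G] and Guccione–Guccione [GG] constructed versions for crossed products.

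Negron obtains both sequences from a double complex $D(B)$ with an evident product. The difficulty is to prove that its cohomology is $\mathrm{HH}(R,B)$ *as an algebra*. He does so in four stages [N, §§2–6]:

1. construct a special projective bimodule resolution of $R$, using Hopf bimodules;
2. identify its cochains with $D(B)$;
3. construct a diagonal on it, using a twisting isomorphism;
4. check that the resulting product is that of $D(B)$.

Liu, Ren and Wang [LRW] treat Hopf–Galois extensions over semisimple Hopf algebras, again by constructing a resolution and a diagonal. The most recent proof I know is that of Liu, Nie, Zhou and Zhu [LNZZ], which covers all faithfully flat Hopf–Galois extensions with bijective antipode. They use the more economical complex $L\otimes_\Gamma(R^e\otimes_{A^e}K)$, prove that it is a projective resolution, and prove that the identification of cochains respects products. For crossed products with $B=R$, a multiplicative spectral sequence also appears in [CGGV], where a special resolution is compared explicitly with the bar resolution.

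### What is new

The double complex and its two spectral sequences are Negron's. The contribution of this paper is the proof in §3, which uses none of the four stages above. Multiplicativity follows in a few lines once $D$ is evaluated on *complexes* of coefficients. What remains is additive, and reduces to the fact that $\operatorname{Hom}_A(R,M)$ is a coinduced $\Gamma$-module.

The proof also needs fewer hypotheses. It never uses $S^{-1}$. Nor does it use Negron's freeness condition (II) on $K$, which he removes by a separate argument in an appendix. We do not treat general Hopf–Galois extensions.

The tools are classical. Step 1 of §3 is a universal-element argument in the style of Yoneda's lemma, related to the uniqueness of cup products in [CE, Chapter XII]. Step 2 combines Hochschild's dimension shifting [H] with an elementary variant of Ştefan's acyclicity lemma [S, Proposition 3.2]. Both steps are proved in full.

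Section 4 is not needed for Theorem 1. It deduces Negron's theorem on Ext algebras and his cochain-level isomorphism.

## 2. Definitions

### 2.1. Conventions and textbook facts

Complexes are cohomologically graded, and resolutions lie in degrees $\le 0$. A Hom complex contains all homogeneous maps, with $df=d\circ f-(-1)^{|f|}f\circ d$. We use the Koszul rule $(f\otimes g)(x\otimes y)=(-1)^{|g||x|}f(x)\otimes g(y)$. Sums in Sweedler notation are suppressed.

We use three standard facts.

**(F1)** If $X$ is a bounded above complex of projective modules, then $\operatorname{Hom}(X,-)$ preserves short exact sequences and quasi-isomorphisms of arbitrary complexes. For the latter, note that a chain map from $X$ to an acyclic complex is null-homotopic, and apply this to the shifts of a mapping cone.

**(F2)** For left modules $U,V$ over an algebra $\Lambda$,
$$\mathrm{HH}(\Lambda,\operatorname{Hom}_k(U,V))=\operatorname{Ext}_\Lambda(U,V).$$
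Indeed, if $X\to\Lambda$ is a projective bimodule resolution, then $X\otimes_\Lambda U$ is a projective resolution of $U$, and $\operatorname{Hom}_{\Lambda^e}(X,\operatorname{Hom}_k(U,V))=\operatorname{Hom}_\Lambda(X\otimes_\Lambda U,V)$. See [W, Lemma 9.1.9].

**(F3)** Suppose a first quadrant double complex has a bigraded product satisfying the Leibniz rule. Then both of its spectral sequences are multiplicative, and they converge multiplicatively to its total cohomology [W, 5.4.8], [M, Theorem 2.14]. The product on each page is obtained by multiplying representatives. This construction does not use associativity of the product on cochains.

We recall the cup product. Let $\pi:P\to R$ be the bar resolution, and let $\Delta:P\to P\otimes_RP$ be deconcatenation:
$$\Delta\big(r[r_1|\cdots|r_n]r'\big)=\sum_{i=0}^n r[r_1|\cdots|r_i]\otimes[r_{i+1}|\cdots|r_n]r'.$$
Identify $R\otimes_RR$ with $R$. Then $(\pi\otimes\pi)\Delta=\pi$. The map $\pi\otimes\pi$ is a quasi-isomorphism, because $\pi$ is a homotopy equivalence of right modules. The cup product on $\mathrm{HH}(R,B)=H(\operatorname{Hom}_{R^e}(P,B))$ is induced by
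$$f\smile g=\mu(f\otimes g)\Delta,$$
where $\mu:B\otimes_RB\to B$ is multiplication. By the comparison theorem, any other projective resolution with a diagonal compatible with its augmentation gives the same product. The same applies to $A$.

### 2.2. The double complex

This subsection defines the objects in Theorem 1, following [N]. Fix the following data.

* A projective resolution $\xi:L\to k$ of right $\Gamma$-modules, and a $\Gamma$-linear chain map $\sigma:L\to L\otimes L$ with $(\xi\otimes\xi)\sigma=\xi$.
* A projective $A$-bimodule resolution $\tau:K\to A$ which is also a map of complexes of left $\Gamma$-modules, with $\gamma(axb)=(\gamma_1\cdot a)(\gamma_2x)(\gamma_3\cdot b)$ for $a,b\in A$ and $x\in K$.
* A $\Gamma$-linear chain map of $A$-bimodules $\omega:K\to K\otimes_AK$ with $(\tau\otimes\tau)\omega=\tau$.

Here $\Gamma$ acts diagonally on tensor products. Such data always exist. The comparison theorem provides $\sigma$, and for $(K,\omega)$ one may take the bar resolution of $A$ with the diagonal action and deconcatenation.

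In $R=A\otimes\Gamma$ we have
$$\gamma a=(\gamma_1\cdot a)\gamma_2,\qquad aS(\gamma)=S(\gamma_1)(\gamma_2\cdot a).\tag{1}$$
The first identity defines the smash product. It gives $\gamma\cdot a=\gamma_1aS(\gamma_2)$, and hence the second.

For a complex $M$ of $R$-bimodules, put
$$C(M)=\operatorname{Hom}_{A^e}(K,M),\qquad (f\cdot\gamma)(x)=S(\gamma_1)f(\gamma_2x)\gamma_3.$$
By (1), $f\cdot\gamma$ is again a map of $A$-bimodules. So $C(M)$ is a complex of right $\Gamma$-modules, and we put
$$D(M)=\operatorname{Hom}_\Gamma(L,C(M)).$$
A homogeneous bimodule map $f:M\to M'$ induces $f_*:D(M)\to D(M')$ by postcomposition, and $d(f_*u)=(df)_*u+(-1)^{|f|}f_*du$. By (F1), applied twice, **$D$ preserves quasi-isomorphisms and short exact sequences.**

Define a chain map
$$m:C(M)\otimes C(N)\to C(M\otimes_RN),\qquad f\otimes g\mapsto(f\otimes g)\omega.$$
It is $\Gamma$-linear, because $\omega$ is $\Gamma$-linear and
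$$S(\gamma_1)f(\gamma_2x)\gamma_3\otimes_RS(\gamma_4)g(\gamma_5y)\gamma_6=S(\gamma_1)f(\gamma_2x)\otimes_Rg(\gamma_3y)\gamma_4.$$
We therefore get a chain map
$$D(M)\otimes D(N)\to D(M\otimes_RN),\qquad u\times v=m(u\otimes v)\sigma.$$
This product is natural. For homogeneous bimodule maps $f:M\to M'$ and $g:N\to N'$, the Koszul rule gives
$$(f\otimes g)_*(u\times v)=(-1)^{|g||u|}f_*u\times g_*v.\tag{2}$$
We only need (2) for $|u|=0$, where the sign disappears.

By (1), the map $\tau:K\to A\subset R$ is an invariant cocycle of $C(R)$. So $\mathbf 1:l\mapsto\xi(l)\tau$ is a cocycle in $D^0(R)$. The conditions on $\sigma$ and $\omega$ give
$$\mathbf 1\times\mathbf 1=\mathbf 1.\tag{3}$$

For an algebra map $R\to B$, the products on $C(B)$ and $D(B)$ are $\mu_*m$ and $\mu_*(-\times-)$. Thus $C(B)$ is a $\Gamma$-module dg algebra, and its cohomology $\mathrm{HH}(A,B)$ is a $\Gamma$-module algebra under the cup product. As in [N], products on cochains are not required to be strictly associative or unital. For the bar resolution, $C(B)$ is the ordinary associative Hochschild cochain algebra.

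## 3. Proof of Theorem 1

Steps 1 and 2 give a canonical isomorphism of algebras $\mathrm{HH}(R,B)\cong H(D(B))$. Step 3 reads off the spectral sequences. Square brackets denote cohomology classes.

### Step 1. A multiplicative comparison map

Since $\pi_*:D(P)\to D(R)$ is a quasi-isomorphism, there is a cocycle $e\in D^0(P)$, unique up to a coboundary, with $[\pi_*e]=[\mathbf 1]$. Define a chain map, natural in $M$, by
$$\Phi:\operatorname{Hom}_{R^e}(P,M)\to D(M),\qquad\Phi(f)=f_*e.$$

The map $(\pi\otimes\pi)_*:D(P\otimes_RP)\to D(R)$ is also a quasi-isomorphism. It sends $[\Delta_*e]$ to $[\pi_*e]=[\mathbf 1]$. By (2) and (3), it sends $[e\times e]$ to $[\mathbf 1\times\mathbf 1]=[\mathbf 1]$. Hence
$$[\Delta_*e]=[e\times e].$$
For cocycles $f,g:P\to B$, apply $\mu_*(f\otimes g)_*$ to this equation and use (2). The result is
$$[\Phi(f\smile g)]=[\mu_*(\Phi(f)\times\Phi(g))].$$
So $\Phi$ is multiplicative on cohomology. By the choice of $e$, it sends the unit of $\mathrm{HH}(R,B)$ to the image of $[\mathbf 1]$.

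### Step 2. The comparison map is bijective

Write $T^n(M)=H^n(D(M))$. We show that $\Phi:\mathrm{HH}^n(R,M)\to T^n(M)$ is bijective for every $R$-bimodule $M$.

*Degree zero.* We have $H^0(C(M))=M^A$, the space of elements commuting with $A$, with action $z\cdot\gamma=S(\gamma_1)z\gamma_2$. An element commuting with $\Gamma$ is invariant. The converse holds because $z\gamma=\gamma_1(z\cdot\gamma_2)$. Thus
$$T^0(M)=\operatorname{Hom}_\Gamma(k,M^A)=M^R=\operatorname{Hom}_{R^e}(R,M),$$
where a bimodule map $h:R\to M$ corresponds to $[h_*\mathbf 1]$. Since $[\Phi(h\pi)]=[h_*\mathbf 1]$, the map $\Phi$ is bijective in degree zero.

*An acyclic bimodule containing $M$.* Let $J=\operatorname{Hom}_k(R,M)$, with $(r\varphi r')(x)=r\varphi(r'x)$. The map $z\mapsto(x\mapsto zx)$ embeds $M$ in $J$ as a bimodule. Now $R$ is free both as a left $R$-module and as a left $A$-module. So (F2) gives
$$\mathrm{HH}^n(R,J)=0=\mathrm{HH}^n(A,J)\qquad(n>0).$$
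In particular, the $\Gamma$-linear inclusion of $J^A=\operatorname{Hom}_A(R,M)$ in $C(J)$ is a quasi-isomorphism.

For $\varphi\in J^A$, define $\hat\varphi\in\operatorname{Hom}_k(\Gamma,M)$ by
$$\hat\varphi(\gamma)=(\varphi\cdot\gamma)(1)=S(\gamma_1)\varphi(\gamma_2).$$
The map $\varphi\mapsto\hat\varphi$ is bijective, with inverse given by $\varphi(a\gamma)=a\gamma_1\hat\varphi(\gamma_2)$. It satisfies $\widehat{\varphi\cdot\gamma}(\delta)=\hat\varphi(\gamma\delta)$. So $J^A$ is the coinduced module $\operatorname{Hom}_k(\Gamma,M)$. By (F1), $D(J)$ is quasi-isomorphic to
$$\operatorname{Hom}_\Gamma(L,\operatorname{Hom}_k(\Gamma,M))=\operatorname{Hom}_k(L,M).$$
Since $k$ is a field, it follows that $T^n(J)=0$ for $n>0$.

*Induction.* For $n\ge1$, the long exact sequences of $0\to M\to J\to J/M\to0$ now give
$$\mathrm{HH}^n(R,M)\cong\operatorname{coker}\big(\mathrm{HH}^{n-1}(R,J)\to\mathrm{HH}^{n-1}(R,J/M)\big),$$
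$$T^n(M)\cong\operatorname{coker}\big(T^{n-1}(J)\to T^{n-1}(J/M)\big).$$
As $\Phi$ is a natural chain map, it commutes with the connecting homomorphisms. Hence bijectivity in degree $n-1$ for all bimodules implies bijectivity in degree $n$.

### Step 3. The two filtrations

The complex $D(B)$ is the total complex of the first quadrant double complex
$$D^{p,q}=\operatorname{Hom}_\Gamma(L^{-p},C^q(B)).$$
Its product is bigraded and satisfies the Leibniz rule. By (F3) and Steps 1 and 2, both spectral sequences are multiplicative and converge to $\mathrm{HH}(R,B)$ as an algebra.

Filter by $p$. Since $L^{-p}$ is projective, $E_1^{p,q}=\operatorname{Hom}_\Gamma(L^{-p},\mathrm{HH}^q(A,B))$. The differential is induced by that of $L$, so
$$E_2^{p,q}=\operatorname{Ext}^p_\Gamma(k,\mathrm{HH}^q(A,B)).$$
Filtering by $q$ instead gives
$${}'E_1^{q,p}=\operatorname{Ext}^p_\Gamma(k,C^q(B)).$$
In both cases, the product of representatives $u,v$ is $(u\otimes v)\sigma$ followed by the multiplication of the coefficient algebra, $\mathrm{HH}(A,B)$ or $C(B)$. This is the definition of the usual product on $\operatorname{Ext}_\Gamma(k,-)$. Theorem 1 is proved. ∎

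## 4. Two consequences

The first consequence is [N, Theorem 1.2], now for an arbitrary antipode.

**Corollary 2.** *For every left $R$-module $U$ there are multiplicative spectral sequences*
$$E_2=\operatorname{Ext}_\Gamma(k,\operatorname{Ext}_A(U,U))\Rightarrow\operatorname{Ext}_R(U,U),$$
$${}'E_1=\operatorname{Ext}_\Gamma(k,\operatorname{RHom}_A(U,U))\Rightarrow\operatorname{Ext}_R(U,U),$$
*which converge to $\operatorname{Ext}_R(U,U)$ as an algebra under the Yoneda product.*

*Proof.* Take $B=\operatorname{End}_k(U)$ in Theorem 1. By (F2), $C(B)=\operatorname{Hom}_A(K\otimes_AU,U)$ is a model of $\operatorname{RHom}_A(U,U)$. The action becomes the usual one, $(f\cdot\gamma)(y)=S(\gamma_1)f(\gamma_2y)$.

It remains to recall why (F2) turns cup products into Yoneda products. We give the argument for $R$; it is the same for $A$. For a cocycle $g:P\to B$, let $g':P\otimes_RU\to U$ be its adjoint. Then
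$$\tilde g=(\mathrm{id}_P\otimes g')(\Delta\otimes\mathrm{id}_U)$$
is a cocycle in $\operatorname{End}_R(P\otimes_RU)$. It lifts $g'$, since $(\pi\otimes\mathrm{id})\Delta=\mathrm{id}$. For any cocycle $f:P\to B$, the Yoneda product of $[f']$ and $[g']$ is therefore represented by $f'\tilde g=(f\smile g)'$. ∎

The second consequence is the cochain-level statement [N, Theorem 6.5], from which Negron deduces Theorem 1. We use the complex of [LNZZ],
$$\mathcal K=L\otimes_\Gamma(R\otimes_AK\otimes_AR),\qquad\gamma(r\otimes x\otimes r')=rS(\gamma_1)\otimes\gamma_2x\otimes\gamma_3r'.$$
The action is well defined by (1). Write $\langle l,x\rangle=l\otimes(1\otimes x\otimes1)$. For every complex $M$ of $R$-bimodules, tensor–Hom adjunction gives an isomorphism of complexes
$$\Xi:\operatorname{Hom}_{R^e}(\mathcal K,M)\to D(M),\qquad\Xi(f)(l)(x)=f\langle l,x\rangle.$$

**Corollary 3.** *The complex $\mathcal K$ is a projective bimodule resolution of $R$. It has a diagonal, compatible with its augmentation, for which $\Xi:\operatorname{Hom}_{R^e}(\mathcal K,B)\to D(B)$ is an isomorphism of (not necessarily associative) dg algebras for every algebra map $R\to B$.*

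*Proof.* Let $u=\Xi(\mathrm{id}_{\mathcal K})$. This is a cocycle of degree zero, and $\Xi(f)=f_*u$ for every $f$. Define chain maps
$$\pi'=\Xi^{-1}(\mathbf 1):\mathcal K\to R,\qquad\Delta'=\Xi^{-1}(u\times u):\mathcal K\to\mathcal K\otimes_R\mathcal K.$$

The terms of $\mathcal K$ are projective, because the functors $\operatorname{Hom}_\Gamma(L^{-p},\operatorname{Hom}_{A^e}(K^{-q},-))$ are exact. By Step 2, $\pi'$ induces a quasi-isomorphism
$$\operatorname{Hom}_{R^e}(R,I)\to\operatorname{Hom}_{R^e}(\mathcal K,I)\cong D(I)$$
for every injective bimodule $I$. So the cohomology of the cone of $\pi'$ has no nonzero map to an injective bimodule, and it vanishes. Thus $\pi'$ is a projective resolution.

Finally, (2) gives, for all cochains $f$ and $g$,
$$\Xi\big((f\otimes g)\Delta'\big)=(f\otimes g)_*(u\times u)=\Xi(f)\times\Xi(g).$$
Taking $f=g=\pi'$ and using (3) yields $(\pi'\otimes\pi')\Delta'=\pi'$. Taking $f,g$ with values in $B$ and applying $\mu_*$ shows that $\Xi$ is multiplicative. ∎

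Explicitly, if $\sigma(l)=l'\otimes l''$ and $\omega(x)=x'\otimes x''$, then
$$\Delta'\langle l,x\rangle=(-1)^{|l''||x'|}\langle l',x'\rangle\otimes\langle l'',x''\rangle.$$
In Negron's notation, $\langle l,x\rangle$ corresponds to $(-1)^{|l||x|}x\otimes l\in K\#L^\uparrow$, and this formula becomes the diagonal of [N, Proposition 6.4].
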